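# Differential symmetry breaking between arbitrary irreducible bundles over projective spaces and Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $GL(n,\mathbb R)$-equivariant differential operators from any irreducible homogeneous vector bundle over $\mathrm{Gr}_p(\mathbb R^{n+1})$ to any such bundle over $\mathrm{Gr}_p(\mathbb R^n)$, for all parameters. The multiplicity is at most one. For projective spaces we give every operator explicitly. We also decide the existence of such operators on complete flag manifolds for all parameters.

## 1. Introduction and results

Let $G=GL(n+1,\mathbb R)\supset G'=GL(n,\mathbb R)$, with $n\ge2$. The best previous results known to me are the following.

* **Projective spaces.** Frahm–Weiske [FW] classified symmetry breaking operators between spherical line bundles. Kubo [Ku] classified, constructed and factorized the differential ones from a *line bundle* over $\mathbb{RP}^n$ to an irreducible bundle over $\mathbb{RP}^{n-1}$.
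* **Generalized Verma modules.** Kobayashi [Ko] gave branching laws in the Grothendieck group and for generic parameters.
* **Complete flags.** Ditlevsen–Labriet [DL] classified the differential operators for *generic* parameters, and for all parameters when $n=2$. Ditlevsen–Kubo–Pérez-Valdés [DKP] gave further formulas and branching laws for $n=2$.

Theorem A removes Kubo's line bundle hypothesis and replaces projective space by any Grassmannian. Theorem B extends his explicit formulas and both of his factorization identities to all irreducible bundles over $\mathbb{RP}^n$. Theorem C removes the genericity hypothesis of [DL] from the existence question, and from multiplicity one for the two corner embeddings.

### Notation

Indices start at $0$. For complex numbers, $u\ge v$ means $u-v\in\mathbb Z_{\ge0}$. Let $e_0,\dots,e_n$ be the standard basis, $E_{ij}$ the matrix units, and $\epsilon_i$ the coordinate weights. Lie algebras are complexified, and $G'$ is the upper left corner of $G$.

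Fix $1\le p\le n-1$. Let $P$ be the stabilizer of $\langle e_0,\dots,e_{p-1}\rangle$ and let $P'=P\cap G'$. Their Levi factors are $L=GL_p\times GL_{n+1-p}$ and $L'=GL_p\times GL_{n-p}$.

Let $(\sigma,V)$ and $W$ be any irreducible finite-dimensional representations of $L$ and $L'$. They define bundles $\mathcal V\to G/P$ and $\mathcal W\to G'/P'$. We study the space $\operatorname{Diff}_{G'}(\mathcal V,\mathcal W)$ of $G'$-equivariant differential operators between their smooth sections.

Let $\lambda\in\mathbb C^{n+1}$ and $\nu\in\mathbb C^n$ be the highest weights of the **duals** $V^*$ and $W^*$. The sign matrices $\operatorname{diag}(s_i)$, $s_i=\pm1$, act on the highest weight vectors by characters $\prod s_i^{\delta_i}$ and $\prod s_i^{\eta_i}$. The *parity condition* is
$$\nu_i-\lambda_i\in\eta_i-\delta_i+2\mathbb Z\qquad(0\le i<n).\tag{P}$$

For a weight $x$ put $\hat x_i=x_i-i$. The multiset $[x]=\{\hat x_i\}$ is its infinitesimal character. Call $x$ *dominant* if $\hat x_i>\hat x_{i+1}$ for all $i\ne p-1$. A dominant weight is determined by the sets
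$$A(x)=\{\hat x_i:i<p\},\qquad B(x)=\{\hat x_i:i\ge p\}.$$

**Interlacing.** For $\mu\in\mathbb C^n$, write $\mu\prec\lambda$ if
$$\hat\lambda_i\ge\hat\mu_i\ \text{ for all } i,\qquad \hat\mu_i>\hat\lambda_{i+1}\ \text{ for all } i\neq p-1.\tag{1}$$
Such a $\mu$ is dominant. Put $S(\chi)=\{\mu\prec\lambda:[\mu]=\chi\}$.

**Free pairs.** Cut the cosets of $\mathbb Z$ in $\mathbb C$ between $\hat\lambda_j$ and $\hat\lambda_j+1$, for every $j$. Call the resulting intervals *cells*. Condition (1) depends only on the cells containing the $\hat\mu_i$. It also implies that a cell contains at most one element of $A(\mu)$ and at most one of $B(\mu)$.

Suppose $S(\chi)\ne\emptyset$. A *free pair* of $\chi$ is a pair of entries $u>v$ lying in one cell. If $[x]=\chi$, define $\bar x$ by replacing the entry $u$ of $\hat x$ by $v$, for every free pair.

**Words.** Let $x$ be dominant, with all entries congruent modulo $\mathbb Z$. List the entries of multiplicity one in $[x]$ in decreasing order. Write $a$ for those in $A(x)$ and $b$ for those in $B(x)$. This gives a word $w(x)$.

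A *Dyck word* is a balanced bracket word, with $b$ opening and $a$ closing. Write $x\to y$ if $x=y$, or if $[x]=[y]$ and $w(y)$ arises from $w(x)$ by interchanging $a$ and $b$ throughout some disjoint contiguous Dyck subwords.

Finally, put $M(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}V^*$. Write $M'(x)$ for the analogous $\mathfrak g'$-module with highest weight $x$, and set $M'(x)=0$ if $x$ is not dominant.

### Statements

**Theorem A (Grassmannians).**

1. We always have $\dim\operatorname{Diff}_{G'}(\mathcal V,\mathcal W)\le1$. Equality holds if and only if
   * (P) holds;
   * there is $\mu\prec\lambda$ with $[\mu]=[\nu]$;
   * $\bar\nu$ is dominant and $\bar\nu\to\bar\mu$.

   The weight $\bar\mu$ does not depend on the choice of $\mu$.
2. As a $\mathfrak g'$-module, $M(\lambda)=\bigoplus_{S(\chi)\neq\emptyset}M_\chi$ with each $M_\chi$ indecomposable. For $\mu\in S(\chi)$, the module $M_\chi$ is the translate of $M'(\bar\mu)$ given in (4) below. It is filtered by $2^r$ generalized Verma modules, where $r$ is the number of free pairs of $\chi$.

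For example, let $p=2$, $\hat\lambda=(4,3\,|\,3,1,0)$ and $[\nu]=\{4,3,2,1\}$. The only free pair is $\{3,2\}$, and $w(\bar\mu)=ab$. Subject to (P), an operator exists for $w(\nu)=aabb,\ abab,\ baba,\ bbaa$. None exists for $abba$ or $baab$.

**Theorem B (projective spaces).** Let $p=1$ and assume (P).

1. $\operatorname{Diff}_{G'}(\mathcal V,\mathcal W)\neq0$ if and only if one of the following holds.
   * **(R)** $\lambda_0\ge\nu_0$ and $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\nu_{n-1}\ge\lambda_n$.
   * **(S)** For some $1\le k\le n-1$, we have $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i\ne0,k$, and
   $$\nu_{k-1}\ge\lambda_0+k\ge\nu_k>\lambda_k\ge\nu_0+k\ge\lambda_{k+1}.$$
   The first inequality is omitted when $k=1$.

2. In case (R), decompose $V=\bigoplus_\tau V_\tau$ under $\mathfrak{gl}_{n-1}$ (indices $1,\dots,n-1$), where $V_\tau^*$ has highest weight $\tau$. Identify $W$ with $V_{\nu'}$, where $\nu'=(\nu_1,\dots,\nu_{n-1})$. Put
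$$m=\lambda_0-\nu_0,\qquad t_r=\max(\lambda_{r+1},\nu_r-m).$$
Let $\Gamma$ act on $V_\tau$ by
$$\gamma(\tau)=\prod_{r=1}^{n-1}(\nu_0+r+1-\tau_r)_{\tau_r-t_r}.$$
Here $(u)_j=u(u+1)\cdots(u+j-1)$, and $\gamma(\tau)=0$ if some $\tau_r<t_r$. In the chart $x\mapsto\exp(\sum x_iE_{i0})P$, the space is spanned by the nonzero operator
$$\boxed{\ \mathbb D_{\lambda,\nu}=\operatorname{Rest}_{x_n=0}\circ\operatorname{pr}_{\nu'}\circ\Big(\frac{\partial}{\partial x_n}-\sum_{i=1}^{n-1}d\sigma(E_{ni})\frac{\partial}{\partial x_i}\Big)^{m}\circ\Gamma.\ }$$

3. In case (S), obtain $\hat\mu$ from $\hat\nu$, and $\hat\kappa$ from $\hat\lambda$, by exchanging the entries with indices $0$ and $k$. Then $\mu\prec\lambda$ and $\nu\prec\kappa$, and each of
$$\mathcal D'\circ\mathbb D_{\lambda,\mu},\qquad \mathbb D_{\kappa,\nu}\circ\mathcal D$$
spans the space. Here $\mathcal D'$ and $\mathcal D$ are the Bernstein–Gelfand–Gelfand (BGG) operators dual to $M'(\nu)\to M'(\mu)$ and $M(\kappa)\to M(\lambda)$. They are the full derivatives of orders $\nu_k-\nu_0-k$ and $\lambda_0+k-\lambda_k$, followed by projection to the appropriate Pieri component. The intermediate sign characters are determined by (P).

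For $\lambda=(s\,|\,0,\dots,0)$, case (R) gives Kubo's normal derivatives. Case (S) forces $\nu=(-1\,|\,\ell,0,\dots,0)$ with $1\le\ell\le s+1$, which is his second family.

For the last theorem, let $G'_k\cong GL(n,\mathbb R)$ be the subgroup on the indices other than $k$.

**Theorem C (complete flags).** Replace $P$ by the upper triangular subgroup and $G'$ by $G'_k$, where $0\le k\le n$. Write $\nu=(\nu_i)_{i\ne k}$.

Then $\operatorname{Diff}_{G'_k}(\mathcal V,\mathcal W)\ne0$ if and only if (P) holds for all $i\neq k$ and $\nu$ is strongly linked to some $\mu$ with
$$\mu_i\le\lambda_i\ \ (i<k),\qquad\mu_i\ge\lambda_i\ \ (i>k).\tag{2}$$
For $k\in\{0,n\}$, the dimension is at most one for all parameters.

Strong linkage means that $\nu$ is reached from $\mu$ by a possibly empty chain of weight-lowering reflections for the dot action. The restriction on $k$ cannot be dropped, since multiplicity two occurs for $n=2$, $k=1$ [DL]. We do not determine the multiplicities for $0<k<n$, and we give closed formulas only in Theorem B.

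## 2. Preliminaries

### Duality

The duality theorem of Kobayashi–Pevzner [KP] states that
$$\operatorname{Diff}_{G'}(\mathcal V,\mathcal W)\cong\operatorname{Hom}_{\mathfrak g',P'}(M'(\nu),M(\lambda)).$$
Elements of $U(\mathfrak g)$ act on sections by right differentiation, and compositions correspond in reverse order.

The sign matrices meet every component of $P$ and of $P'$, and they preserve each root space. In particular, $V$ and $W$ are irreducible under the Lie algebras. The sign matrices of $G'$ act on vectors of weight $\nu$ in $M(\lambda)$ by $\prod s_i^{\delta_i+\nu_i-\lambda_i}$. Hence a nonzero $\mathfrak g'$-homomorphism is $P'$-equivariant exactly when (P) holds.

It therefore suffices to study $\operatorname{Hom}_{\mathfrak g'}(M'(\nu),M(\lambda))$. The same reduction applies in Theorem C.

### A filtration

For a $\mathfrak g'$-module $X$, let $X_\chi$ be its component of generalized infinitesimal character $\chi$. Put $M_\chi=M(\lambda)_\chi$. The next lemma is the filtration underlying the character formula of [Ko].

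**Lemma 1.** We have $M(\lambda)=\bigoplus_\chi M_\chi$. Each $M_\chi$ has a finite filtration with factors $M'(\mu)$, $\mu\in S(\chi)$, each occurring once.

*Proof.* Let $Q=\mathbb C[E_{n0},\dots,E_{n,p-1}]\otimes V^*\subset M(\lambda)$. It is $\mathfrak l'$-stable. For $\alpha,\beta<p\le j<n$, we have $[E_{\alpha j},E_{n\beta}]=-\delta_{\alpha\beta}E_{nj}$. This element lies in $\mathfrak l$ and commutes with $E_{n0},\dots,E_{n,p-1}$. So $Q$ is $\mathfrak p'$-stable, and PBW gives
$$M(\lambda)\cong U(\mathfrak g')\otimes_{U(\mathfrak p')}Q.$$
The eigenspaces of $E_{nn}$ on $Q$ are finite-dimensional $\mathfrak p'$-modules. As an $\mathfrak l'$-module, $Q=\operatorname{Sym}((\mathbb C^p)^*)\otimes V^*$. By Pieri's rule and Weyl's branching rule, its highest weights are the $\mu\prec\lambda$, each occurring once. ∎

### Translation functors

Suppose $\chi^+$ arises from $\chi$ by replacing one entry $c$ by $c+1$. Between the corresponding parts of category $\mathcal O$ for $\mathfrak g'$, define
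$$T^+X=(X\otimes\mathbb C^n)_{\chi^+},\qquad T^-Y=(Y\otimes(\mathbb C^n)^*)_\chi.$$
These functors are exact and biadjoint [H, Ch. 7]. The tensor identity and Pieri's rule give the following.

* $T^+M'(x)$ is filtered by the $M'(x+\epsilon_i)$ with $\hat x_i=c$. If there are two factors, the one with $i<p$ is the submodule.
* $T^-M'(y)$ is filtered by the $M'(y-\epsilon_i)$ with $\hat y_i=c+1$.

## 3. Translating the restriction

Kobayashi and Speh [KS] showed that branching multiplicities of irreducible representations are stable as long as a regular parameter crosses no "fence". Our cells are modelled on that idea. The next lemma gives an isomorphism of modules. It holds for reducible $M(\lambda)$ and also covers translation away from a wall.

**Lemma 2.** Suppose $c\notin[\lambda]$ and $c+1$ occurs exactly once in $\chi^+$. Then the action map
$$\operatorname{act}:T^+M_\chi\to M_{\chi^+},\qquad \sum_{j<n} z_j\otimes e_j\mapsto\sum_{j<n}E_{jn}z_j,$$
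is an isomorphism of $\mathfrak g'$-modules.

*Proof.* The map is equivariant because $e_j\mapsto E_{jn}$ is.

*The characters agree.* The numbers $c$ and $c+1$ lie in one cell, and $c+1$ occurs once in $\chi^+$. Hence $(\mu,i)\mapsto\mu+\epsilon_i$ is a bijection
$$\{(\mu,i):\mu\in S(\chi),\ \hat\mu_i=c\}\longrightarrow S(\chi^+).$$
By Lemma 1, the two modules have equal characters. It remains to prove injectivity.

*Two Casimir operators.* Let $\Omega=\sum_{i,j\le n}E_{ij}\otimes E_{ji}$ act on $M(\lambda)\otimes\mathbb C^{n+1}$. With $C=\sum E_{ij}E_{ji}$, we have
$$2\Omega=\Delta(C)-C\otimes1-1\otimes C.$$
The tensor product has a finite filtration by highest weight modules of highest weights $\lambda+\epsilon_j$, on which $\Omega$ acts by $\hat\lambda_j$. So $c$ is not an eigenvalue of $\Omega$.

Let $\Omega'$ and $C'$ be the analogous elements for $\mathfrak g'$. For $z\in M(\lambda)\otimes\mathbb C^n$,
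$$\Omega z=\Omega'z+\operatorname{act}(z)\otimes e_n.\tag{3}$$

*Injectivity.* A nonzero kernel would contain a highest weight vector $z=\sum z_j\otimes e_j$, of a weight $y$ with $[y]=\chi^+$. It defines a map $M'(y)\to T^+M_\chi$. The image of the adjoint map $T^-M'(y)\to M_\chi$ contains every $z_j$.

There is a unique $i$ with $\hat y_i=c+1$, so $T^-M'(y)=M'(y-\epsilon_i)$. Thus $C'$ acts on every $z_j$ by the scalar attached to $y-\epsilon_i$. Also, $\Delta(C')$ acts on $z$ by the scalar attached to $y$. It follows that $\Omega'z=(\hat y_i-1)z=cz$. By (3), $\Omega z=cz$, a contradiction. ∎

**Lemma 3.** If $S(\chi)\neq\emptyset$ and $\chi$ has no free pair, then $|S(\chi)|=1$.

*Proof.* Suppose $\mu\ne\mu'$ both lie in $S(\chi)$. Since $\mu-\mu'\in\mathbb Z^n$, all entries of $\chi$ are congruent modulo $\mathbb Z$, for otherwise their cosets would determine $A$ and $B$.

Let $u$ be the largest number lying in exactly one of $A(\mu)$ and $A(\mu')$. We may assume $u=\hat\mu_i=\hat\mu'_j$ with $i<p\le j$. Above $u$, the $A$-sets agree and so do the $B$-sets. Hence $\hat\mu'_i<u$ and $\hat\mu_j<u$.

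By (1) at index $i$, no element of $A(\lambda)$ lies in $[\hat\mu'_i,u)$. By (1) at index $j$, no element of $B(\lambda)$ lies in $[\hat\mu_j,u)$. So $u$ and $\max(\hat\mu'_i,\hat\mu_j)$ form a free pair, a contradiction. ∎

Now let $\mu\in S(\chi)$ and put $\bar\chi=[\bar\mu]$, which depends only on $\chi$. We have $\bar\mu\prec\lambda$, and $\bar\chi$ has no free pair. Therefore $S(\bar\chi)=\{\bar\mu\}$ and $M_{\bar\chi}\cong M'(\bar\mu)$. In particular, $\bar\mu$ is independent of $\mu$.

Pass from $\bar\chi$ to $\chi$ by raising, for each free pair $u>v$, one copy of $v$ to $u$ in unit steps. The cell of this pair contains no other entry, so every step satisfies the hypotheses of Lemma 2. Thus
$$M_\chi\cong T^+\cdots T^+M'(\bar\mu).\tag{4}$$
If $[\nu]=\chi$, each reverse step lowers an entry of multiplicity one, so $T^-\cdots T^-M'(\nu)=M'(\bar\nu)$. Adjunction gives
$$\operatorname{Hom}_{\mathfrak g'}(M'(\nu),M(\lambda))\cong\operatorname{Hom}_{\mathfrak g'}(M'(\bar\nu),M'(\bar\mu)).\tag{5}$$

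## 4. Proof of Theorem A

The right side of (5) is classical [BC, BES]. We include a proof in the form we need, covering all singular infinitesimal characters. The arcs below are those of the cup diagrams in [BS].

**Proposition 4.** For dominant $x,y$, the number $h(x,y)=\dim\operatorname{Hom}(M'(x),M'(y))$ is $1$ if $x\to y$, and $0$ otherwise.

*Proof.* Clearly $h(x,x)=1$. If $h(x,y)\ne0$, then $[x]=[y]$, $x-y\in\mathbb Z^n$, and
$$\sum_{i<p}x_i\le\sum_{i<p}y_i.\tag{6}$$
If the entries are not all congruent modulo $\mathbb Z$, this forces $x=y$. So assume that $[x]=[y]$ and that all entries are congruent.

*Step 0: making two positions adjacent.* Suppose $c+1$ has multiplicity one in $[x]$ and $c$ has multiplicity $0$ or $2$. For dominant $z$ with $[z]=[x]$, define $z^*$ by applying the transposition $c\leftrightarrow c+1$ to $A(z)$ and $B(z)$. Then $w(z^*)=w(z)$. One of $T^\pm$ sends every $M'(z)$ to $M'(z^*)$, and its adjoint sends it back. Hence $h(x^*,y^*)=h(x,y)$.

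We may therefore assume that any chosen two consecutive positions of the words have values $c+1$ and $c$.

If $z$ has different letters at these positions, write $z^{ab}$ and $z^{ba}$ for the two arrangements. Write $z^\circ$ for the weight with $c+1$ lowered to $c$. Its word is $w(z)$ with these two letters deleted. We have an exact sequence
$$0\to M'(z^{ab})\xrightarrow{\iota}T^+M'(z^\circ)\xrightarrow{\pi}M'(z^{ba})\to0,\tag{7}$$
and $T^-M'(z^{ab})=T^-M'(z^{ba})=M'(z^\circ)$. If $z$ has equal letters at these positions, then $T^-M'(z)=0$.

*Step 1: the upper bound.* Match brackets in $w(x)$ with $b$ opening, and call the matched pairs *arcs* of $x$. Match brackets in $w(y)$ with $a$ opening, and call the matched pairs *coarcs* of $y$. Let $D$ be the set of positions where the words differ. We claim:

$(*)$ If $h(x,y)\neq0$, then $h(x,y)=1$, and $D$ is both a union of arcs of $x$ and a union of coarcs of $y$.

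Use induction on the length of the words. If $w(x)$ contains no consecutive $ba$, then $x$ is the unique maximizer of $\sum_{i<p}x_i$ for its infinitesimal character. Then (6) gives $x=y$.

Otherwise choose a consecutive $ba$, which is an arc. By (7) and adjunction,
$$h(x,y)\le\dim\operatorname{Hom}(M'(x^\circ),T^-M'(y)).$$
So $y$ has different letters at these positions, and $h(x,y)\le h(x^\circ,y^\circ)$. The remaining arcs of $x$ are those of $x^\circ$. Induction gives the bound and the assertion about arcs.

For coarcs, choose a consecutive $ab$ in $w(y)$ and argue in the same way with $M'(y)\subset T^+M'(y^\circ)$. If there is no such $ab$, then (6) again gives $x=y$. This proves $(*)$.

*Step 2: necessity.* Let $h(x,y)\ne0$. To show $x\to y$, it suffices to prove that $[i,j]\subset D$ for each arc $\{i,j\}\subset D$, with positions numbered from the left.

Take a shortest counterexample, and let $k$ be the first position in $(i,j)$ outside $D$. Its partner also lies in $(i,j)\setminus D$. So $k$ opens an arc, and both words have $b$ at $k$.

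By minimality, every arc opening in $(i,k)$ closes before $k$. Thus $w(x)$ restricted to $(i,k)$ is a Dyck word. On $[i,k]$, the word $w(y)$ consists of $a$, this Dyck word with its letters interchanged, and $b$. Therefore $\{i,k\}$ is a coarc with exactly one end in $D$. This contradicts $(*)$.

*Step 3: sufficiency.* Let $x\to y$ with $x\ne y$. Choose a consecutive $ba$ inside one of the interchanged Dyck subwords. Then $x=x^{ba}$, $y=y^{ab}$ and $x^\circ\to y^\circ$. By induction there is a nonzero $\phi:M'(x^\circ)\to M'(y^\circ)$.

There is also a nonzero $d:M'(y^{ba})\to M'(y^{ab})$, by the standard Casimir argument for first-order operators. Indeed, by Pieri's rule the $\mathfrak l'$-type $y^{ba}$ occurs in degree one of $M'(y^{ab})$. The two weights have the same Casimir value, so each vector $v$ of this type satisfies
$$\sum_{\alpha<p\le j<n}E_{j\alpha}E_{\alpha j}v=0.$$
The vectors $E_{\alpha j}v$ have degree zero, so they all vanish by PBW. This gives $d$.

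The adjoint of $d\pi\ne0$ is a nonzero endomorphism of $M'(y^\circ)$, hence a scalar. Therefore
$$\psi=d\circ\pi\circ T^+\phi:\ T^+M'(x^\circ)\to M'(y)$$
is nonzero, its adjoint being a nonzero multiple of $\phi$.

Suppose $\psi\iota\neq0$. Then both $h(x^{ab},y^{ab})$ and $h(x^{ab},y^{ba})$ are nonzero. By $(*)$, both difference sets are unions of arcs of $x^{ab}$. So is their symmetric difference, which is the chosen pair of positions. But $x^{ab}$ reads $ab$ there, so this pair is not an arc.

Hence $\psi\iota=0$, and $\psi$ descends to a nonzero map $M'(x)\to M'(y)$. ∎

**Proof of Theorem A.** Part 1 follows from duality, Lemma 1, (5) and Proposition 4.

For part 2, the elements of $S(\chi)$ arise from $\bar\mu$ by choosing, for each free pair, whether its larger member goes to $A$ or to $B$. So $|S(\chi)|=2^r$. In view of Lemma 1 and (4), only indecomposability remains.

A free pair occupies consecutive positions of the word. Let $\mu^-\in S(\chi)$ read $ba$ on every free pair. Then $\mu^-\to\mu$ for all $\mu\in S(\chi)$.

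Direct summands of a module with a generalized Verma filtration also have such a filtration [H, §§3.7, 9.8]. So each nonzero summand of $M_\chi$ contains some $M'(\mu)$ with $\mu\in S(\chi)$, and receives a nonzero map from $M'(\mu^-)$. Two nonzero summands would give $\dim\operatorname{Hom}(M'(\mu^-),M(\lambda))\ge2$. This contradicts (5) and Proposition 4. ∎

**Remark (special linear groups).** The matrices $\operatorname{diag}(t,1,\dots,1)$ form a complement to $P'\cap SL_n$ in $P'$. They act diagonalizably on $\operatorname{Hom}_{P'\cap SL_n}(W^*,M(\lambda))$. Hence
$$\operatorname{Diff}_{SL(n,\mathbb R)}(\mathcal V,\mathcal W)=\bigoplus_{\omega}\operatorname{Diff}_{G'}(\mathcal V,\mathcal W\otimes(\omega\circ\det)),$$
where $\omega$ runs over the continuous characters of $\mathbb R^\times$. So Theorem A also determines these spaces. Kubo's multiplicity two for $n=2$ comes from $\nu=(-1\,|\,\ell)$ and $\nu=(-1-\ell\,|\,0)$, which differ by $\det^\ell$.

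## 5. Proof of Theorem B

### Classification

Apply Theorem A with $p=1$. If $\bar\nu=\bar\mu$, then $\hat\nu_i$ and $\hat\mu_i$ lie in the same cell for every $i$. So $\nu\prec\lambda$, which is (R). Conversely, in case (R) we may take $\mu=\nu$.

Suppose instead that $\bar\nu\to\bar\mu$ and $\bar\nu\neq\bar\mu$. Then $w(\bar\mu)$ contains an $a$. Since $A(\mu)$ has only one element, there is no free pair. The only Dyck word with one $a$ is $ba$. Thus $\hat\nu$ arises from $\hat\mu$ by exchanging $\hat\mu_0$ and $\hat\mu_k$, where
$$\hat\mu_{k-1}>\hat\mu_0>\hat\mu_k.$$
Here and below, conditions involving the index $k-1$ are omitted when $k=1$.

There is no free pair exactly when $\hat\mu_0$ shares a cell with neither of these neighbours. By (1), separation from $\hat\mu_k$ means $\hat\mu_0>\hat\lambda_k$. Given this, separation from $\hat\mu_{k-1}$ means $\hat\mu_{k-1}>\hat\lambda_0$. The conditions are therefore interlacing at the indices $i\neq0,k$, together with
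$$\hat\mu_{k-1}>\hat\lambda_0\ge\hat\mu_0>\hat\lambda_k\ge\hat\mu_k>\hat\lambda_{k+1}.\tag{8}$$
Substituting $\hat\mu_0=\nu_k-k$ and $\hat\mu_k=\nu_0$ gives (S). Conversely, (S) gives a weight $\mu\prec\lambda$ with no free pair and $\nu\to\mu$. This proves part 1.

### The formula in case (R)

Put $F=V^*=\bigoplus F_\tau$ and $\zeta_i=E_{i0}$, so that $M(\lambda)=\mathbb C[\zeta_1,\dots,\zeta_n]\otimes F$. Let $X_{ij}$ be the action of $E_{ij}$ on $F$, and let $\partial_i=\partial/\partial\zeta_i$. From $[E_{0i},E_{j0}]=\delta_{ij}E_{00}-E_{ji}$ we get, on polynomials of degree $m$,
$$E_{0i}=(\lambda_0-m+1)\partial_i-\sum_{j=1}^nX_{ji}\partial_j.\tag{9}$$

Let $\Gamma$ act on $F_\tau$ by $\gamma(\tau)$, and put $Z=\zeta_n+\sum_{i=1}^{n-1}\zeta_iX_{ni}$. The operator $\mathbb D_{\lambda,\nu}$ is dual to
$$\Phi(v)=\Gamma Z^mv\qquad(v\in F_{\nu'}).$$
This map is $\mathfrak{gl}_{n-1}$-equivariant, and $E_{00}$ acts on its image by $\nu_0$. We must show that $E_{0i}\Phi=0$ for $1\le i<n$, and that $\Phi\ne0$. Both are clear for $m=0$, so let $m\ge1$.

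*Equivariance.* The $X_{ni}$ with $i<n$ commute with each other, and $\Gamma$ commutes with $\mathfrak{gl}_{n-1}$. So (9) gives
$$E_{0i}\Phi(v)=m\Big[\Gamma\Big((\nu_0+1)X_{ni}-\sum_{j=1}^{n-1}X_{ji}X_{nj}\Big)-X_{ni}\Gamma\Big]Z^{m-1}v.\tag{10}$$

These $X_{ni}$ transform as the dual standard representation of $\mathfrak{gl}_{n-1}$. Hence they map $F_\tau$ into $\bigoplus_rF_{\tau-\epsilon_r}$. The Casimir operator $K=\sum_{j,l=1}^{n-1}X_{jl}X_{lj}$ acts on $F_\tau$ by $\sum_r\tau_r(\tau_r+n-2r)$, and
$$[K,X_{ni}]=-2\sum_{j=1}^{n-1}X_{ji}X_{nj}-(n-1)X_{ni}.$$
It follows that the component of $\sum_jX_{ji}X_{nj}$ from $F_\tau$ to $F_{\tau-\epsilon_r}$ is $\tau_r-r$ times that of $X_{ni}$. The same component of the square bracket in (10) is therefore that of $X_{ni}$, multiplied by
$$(\nu_0+r+1-\tau_r)\gamma(\tau-\epsilon_r)-\gamma(\tau).\tag{11}$$

Every $\tau$ occurring in $Z^{m-1}v$ has $\tau_s\ge\nu_s-m+1$ for all $s$. If also $F_{\tau-\epsilon_r}\ne0$, then $\tau-\epsilon_r\ge(t_1,\dots,t_{n-1})$ coordinatewise. So (11) vanishes, by $(u)_j=u(u+1)_{j-1}$.

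*Nonvanishing.* The $r$-th factor of $\gamma(\nu')$ vanishes exactly when $t_r\le\nu_0+r<\nu_r$. This implies $\hat\lambda_{r+1}<\nu_0<\hat\lambda_r$, so it happens for at most one $r$.

If it never happens, the coefficient of $\zeta_n^m$ in $\Phi(v)$ is $\gamma(\nu')v$, and $\Phi\neq0$.

Otherwise, for this $r$, put $j=\nu_r-t_r\le m$ and $\tau=\nu'-j\epsilon_r$. Then $F_\tau\neq0$ and $\gamma(\tau)\ne0$. The $F_\tau$-component of the coefficient of $\zeta_{n-1}^j\zeta_n^{m-j}$ in $\Phi(v)$ is
$$\binom mj\gamma(\tau)\operatorname{pr}_\tau X_{n,n-1}^jv.\tag{12}$$
In the Gelfand–Tsetlin basis, $X_{n,n-1}$ sends a pattern to a linear combination of the patterns obtained by lowering one entry of row $n-1$ by one. Every such pattern has a nonzero coefficient [M, Theorem 2.3].

Choose a pattern $v$ with row $n-1$ equal to $\nu'$ and row $n-2$ equal to $(\lambda_2,\dots,\lambda_{n-1})$. Lowering entry $r$ of row $n-1$ successively $j$ times stays within valid patterns. This is the only path contributing to (12), so (12) is nonzero. This proves part 2.

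### The factorizations in case (S)

The relations $\mu\prec\lambda$ and $\nu\prec\kappa$ follow directly from the inequalities in (S).

There is no free pair, so $M_{[\nu]}\cong M'(\mu)$. The nonzero homomorphism dual to $\mathbb D_{\lambda,\mu}$ is therefore injective. Its composite with the nonzero map $M'(\nu)\to M'(\mu)$ from Proposition 4 is nonzero. Hence $\mathcal D'\circ\mathbb D_{\lambda,\mu}\neq0$.

For the second factorization we use Lepowsky's resolution [L]. Let $u_0>\dots>u_n$, and let $N_j$ be the generalized Verma module of $\mathfrak g$ with $A=\{u_j\}$ and $B=\{u_i:i\ne j\}$. Then there is an exact sequence
$$0\to N_n\to\dots\to N_1\to N_0.$$
By (8) and interlacing, we may take
$$(u_0,\dots,u_n)=(\hat\lambda_1,\dots,\hat\lambda_{k-1},\hat\lambda_0,\hat\lambda_k,\dots,\hat\lambda_n).$$
Then $M(\lambda)=N_{k-1}$ and $M(\kappa)=N_k$. The kernel of $M(\kappa)\to M(\lambda)$ is a quotient of $N_{k+1}$. So all its $E_{00}$-eigenvalues are at most $\hat\lambda_{k+1}<\nu_0$.

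The nonzero singular vector of weight $\nu$ in $M(\kappa)$ therefore lies outside this kernel. Hence $\mathbb D_{\kappa,\nu}\circ\mathcal D\ne0$. By multiplicity one, both composites span.

Finally, each BGG homomorphism embeds its inducing module in a symmetric power of the opposite nilradical tensored with the other inducing module. This embedding is unique up to a scalar by Pieri's rule. The degrees are $\mu_0-\nu_0$ and $\lambda_0-\kappa_0$. This gives the stated descriptions of $\mathcal D'$ and $\mathcal D$. ∎

## 6. Proof of Theorem C

In this section $M(\lambda)$ and $M'(\nu)$ are ordinary Verma modules. Let $\mathfrak b=\mathfrak h\oplus\mathfrak u$ be the upper triangular subalgebra, $\mathfrak u_-$ the opposite nilradical, and $\mathfrak b'=\mathfrak b\cap\mathfrak g'_k$. By the theorems of Verma and BGG [H, §5.1], $\operatorname{Hom}(M'(\nu),M'(\mu))\ne0$ exactly when $\nu$ is strongly linked to $\mu$.

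*Necessity.* Filter $M(\lambda)$ by the submodules $U(\mathfrak g'_k)U_{\le j}(\mathfrak g)v_\lambda$. By PBW, the $j$-th quotient is induced from the $\mathfrak b'$-module
$$\operatorname{Sym}^j\big(\mathfrak g/(\mathfrak g'_k+\mathfrak b)\big)\otimes\mathbb C_\lambda.$$
The weights of $\mathfrak g/(\mathfrak g'_k+\mathfrak b)$ are $-\epsilon_i$ for $i<k$ and $\epsilon_i$ for $i>k$. Refining gives an exhaustive filtration whose factors are the $M'(\mu)$ satisfying (2), each once. A nonzero map $M'(\nu)\to M(\lambda)$ induces a nonzero map to one of these factors.

*Sufficiency.* We use the usual semicontinuity argument. Fix integers $\beta_i=\mu_i-\lambda_i$ as in (2), and let $\lambda$ vary.

If $\lambda_i-\lambda_j\notin\mathbb Z$ for all $i\ne j$, the factors above have distinct infinitesimal characters. The filtration then splits, so a singular vector of weight $\mu$ exists.

For every $\lambda$, these singular vectors form the kernel of a linear map on the fixed finite-dimensional space $U(\mathfrak u_-)_\beta$. This map depends polynomially on $\lambda$. Its kernel is nonzero on a Zariski dense set, hence everywhere.

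The resulting map $M'(\mu)\to M(\lambda)$ is injective, because $U(\mathfrak u_-)$ has no zero divisors. Composing it with a nonzero map $M'(\nu)\to M'(\mu)$ proves sufficiency.

*Multiplicity one.* For the PBW filtration, $\operatorname{gr}M(\lambda)\cong\mathbb C[\mathfrak u]\otimes\mathbb C_\lambda$ as $\mathfrak b$-modules. Leading terms of singular vectors of weight $\nu$ are therefore polynomials on $\mathfrak u$ that transform by one fixed character of the complex Borel subgroup $B'_{\mathbb C}$.

Let $e=\sum_{i<n}E_{i,i+1}$. If $k=n$, an element of $B'_{\mathbb C}$ commuting with $e$ fixes the cyclic vector $e_n$, so it is the identity. If $k=0$, the same follows from the cyclic covector $e_0^*$.

Since $\dim B'_{\mathbb C}=n(n+1)/2=\dim\mathfrak u$, the orbit of $e$ is open and dense. The polynomials in question are determined by their value at $e$. So the space of leading terms has dimension at most one, and so does the space of singular vectors. ∎
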